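\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\G}{\Gamma^+_{\phi}}
\newcommand{\A}{C^*_r(\Gamma^+_{\phi})}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

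\title{The Kirchberg algebras that arise from circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt and Thomsen attached a $C^*$-algebra to every continuous piecewise monotone map of the circle. They decided when it is simple for surjective maps and calculated its K-theory for Markov maps. We remove both restrictions. For every such map with a critical point we give a criterion for simplicity and calculate the K-theory from a finite matrix of kneading data. We then determine exactly which simple algebras arise. They are the unital Kirchberg algebras satisfying the UCT for which $K_0$ is finitely generated, $K_1$ is free, $1 \leq \rank K_1 \leq \rank K_0$ and $K_0/\Z[1]$ is infinite.
\end{abstract}

\maketitle

\section{Introduction}

When a construction turns a class of dynamical systems into Kirchberg algebras satisfying the universal coefficient theorem (UCT), the classification theorem of Kirchberg and Phillips, \cite{Ph}, reduces the study of the algebras to two questions. One must find the K-theory of the algebra of a given system, and one must find out which groups occur. The first question was studied for piecewise monotone interval maps by Deaconu and Shultz, \cite{DS}, who disconnect the interval to obtain a local homeomorphism, and for the Kajiwara-Watatani algebras of rational maps it was answered by Hume, \cite{H}. In this paper we answer both questions for the algebras of circle maps introduced by Schmidt and Thomsen in \cite{ST}.

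To a continuous piecewise monotone map $\phi : \T \to \T$ they associate an \'etale groupoid $\G$ whose unit space is the circle itself. For $\phi$ surjective and not locally injective they prove that $\A$ is simple precisely when $\phi$ is exact and has no exceptional fixed point, and that it is then a Kirchberg algebra satisfying the UCT. They calculate the K-theory of the simple algebras when $\phi$ maps critical points to critical points. Later work on the K-theory, in the theses of Schmidt, \cite{Sc}, and of Johannesen, \cite{J}, the latter on the fixed point algebra of the gauge action, concerns maps whose critical points have finite orbits. (We quote the two theses from memory and use nothing from them.) We know of no earlier calculation which covers arbitrary critical orbits, and of no description of the class of algebras obtained.

Our only assumption on $\phi$, besides continuity and piecewise monotonicity, is that it has a critical point. For the remaining maps, the local homeomorphisms, see \cite{AT} and Lemma 3.6 in \cite{ST}. Let $N$ be the number of critical points. Every critical value comes with a distinguished side, the one covered by a neighborhood of the critical point. Let $\tau$ be the number of infinite forward orbits of these sides, where orbits that merge are counted once. We prove the following.
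\begin{enumerate}
\item[1)] $\A$ is simple if and only if every non-empty open set is eventually mapped onto $J = \bigcap_n \phi^n(\T)$, there is no exceptional fixed point, and every critical point has a critical point from $J$ in its $\G$-orbit. It is then a Kirchberg algebra satisfying the UCT. (Theorem \ref{simple} and Corollary \ref{uct}.)
\item[2)] For every $\phi$, whether or not the algebra is simple,
$$
K_0(\A) \simeq \Z \oplus \coker (1-L), \qquad K_1(\A) \simeq \Z \oplus \ker(1-L),
$$
where $L$ is a transfer operator on a group of step functions. Both groups are finitely generated, and they can be calculated from an explicit finite matrix. (Theorems \ref{transfer} and \ref{kneading}.)
\item[3)] When $\A$ is simple, $K_0$ has a presentation with $N+3$ generators, one of which is the class of the unit, and $N+2-\tau$ relations read off from the critical orbits. The group $K_1$ is free, and $\rank K_0 - \rank K_1 = \tau$. (Theorem \ref{kneading}.)
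\item[4)] The simple $C^*$-algebras of the form $\A$ are exactly the unital Kirchberg algebras satisfying the UCT for which $K_0$ is finitely generated, $K_1$ is free, $1 \leq \rank K_1 \leq \rank K_0$ and $K_0/\Z[1]$ is infinite. They all come from piecewise linear maps of degree $0$. (Theorem \ref{range}.)
\end{enumerate}
In particular a simple $\A$ detects whether all critical orbits are finite. At the other extreme, when $\tau = N$, the numbers $N$ and $|\deg \phi - 1|$ form a complete invariant. (Corollary \ref{generic}.)

Several of the ideas we use come from earlier work. Our building blocks are those of Section 6.2 in \cite{ST}, but we use them to exhaust a skew product of $\G$, so that the Pimsner-Voiculescu sequence replaces the Cuntz-Pimsner picture and simplicity is not needed. The formulas in 2) are modelled on those of \cite{DS}, and a transfer operator acting on ranks appears also in \cite{H}. What is new here is the group on which $L$ acts, and the reduction to a finite matrix. One-sided orbits and signed sums along them are taken from the kneading theory of Milnor and Thurston, \cite{MT}; they were used to calculate K-groups for quadratic maps with periodic kneading sequence in \cite{MSS}. The doubling of the circle by orientation, and the $\G$-orbits of critical points that are not pre-periodic, which $\tau$ counts, both occur in Thomsen's study of KMS states, \cite{Th2}.

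As in \cite{ST}, only the groupoid defined by orientation preserving local homeomorphisms is considered. For the algebras that are not simple we obtain the K-theory, but no classification. Results from \cite{ST} are numbered as in the arXiv version.

\section{The oriented transformation groupoid and the post-critical sides}

We write $\T = \mathbb R/\Z$. Throughout, $\phi : \T \to \T$ is continuous, strictly monotone on each of finitely many arcs covering $\T$, and not locally injective. Its turning points are the \emph{critical points}. They form a finite non-empty set $\cC$, and $N = \#\cC$.

The \emph{valency} $\val(\phi,x) \in \cV = \{\up,\dn,\vee,\wedge\}$ records whether $\phi$ is increasing near $x$, is decreasing near $x$, has a local minimum at $x$ or has a local maximum at $x$. Give $\cV$ the product $\bullet$ for which $\up$ is the unit, left multiplication by $\dn$ interchanges $\up$ with $\dn$ and $\vee$ with $\wedge$, and ${\vee} \bullet v = \vee$, ${\wedge} \bullet v = \wedge$ for all $v$. Define $\Phi : \T \times \cV \to \T \times \cV$ by
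$$
\Phi(x,v) = \left(\phi(x), \val(\phi,x) \bullet v\right).
$$
By Lemma 3.1 in \cite{ST}, $\Phi^n(x,v) = (\phi^n(x), \val(\phi^n,x)\bullet v)$. The groupoid of \cite{ST} is
$$
\G = \left\{ (x,i-j,y) : \ i,j \geq 0, \ \Phi^i(x,\up) = \Phi^j(y,\up) \right\}.
$$
For fixed $i,j$ these triples form an open subset of $\G$ which carries the relative topology from $\T \times \Z \times \T$. Near $(x,i-j,y)$ this subset is the graph of an orientation preserving local homeomorphism $\eta$ with $\eta(x) = y$ and $\phi^i = \phi^j \circ \eta$. The groupoid is second countable, locally compact, Hausdorff and \'etale. See Section 3 of \cite{ST}.

We call $x^+ = (x,\vee)$ and $x^- = (x,\wedge)$ the \emph{sides} of $x$, and set $\epsilon(x^{\pm}) = \pm 1$. We think of $x^+$ and $x^-$ as the small intervals $]x,x+\delta[$ and $]x-\delta,x[$, and say that a side \emph{lies in} a set when these intervals do for small $\delta$. Then $\Phi$ acts on sides as $\phi$ acts on the intervals. For $c \in \cC$ the side $\xi_c = \Phi(c,v)$ is independent of $v$. Set
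$$
\cP_n = \left\{\Phi^j(\xi_c) : \ c \in \cC, \ 0 \leq j \leq n\right\}, \qquad
V_n = \left\{ \phi^j(x) : \ j \leq n, \ \val(\phi^j,x) = \dn \right\}.
$$
The sets $V_n$ are open, and
$$
M_n := \bigcup_{j=0}^n \Phi^j(\T \times \{\up\}) = (\T \times \{\up\}) \cup (V_n \times \{\dn\}) \cup \cP_{n-1}.
$$
Let $\cP$, $V$ and $M$ be the unions over $n$ of $\cP_n$, $V_n$ and $M_n$. Note that $\Phi(M) \subseteq M$.

\begin{lemma}\label{components}
Every $\xi \in \cP_{n-1}$ lies in $V_n$, and hence in a connected component $W(\xi)$ of $V$. Every component of $V$ is of this form, and there is a self-map $\phi_*$ of the set of components such that $W(\Phi(\xi)) = \phi_*(W(\xi))$ for all $\xi \in \cP$.
\end{lemma}
\begin{proof}
Write $\xi = \Phi^j(c,\up)$ with $c \in \cC$ and $1 \leq j \leq n$. Since $\phi^j$ is decreasing on one side of $c$, $\xi$ lies in $V_n$. Every point of $V$ belongs to a connected set $\phi^j(]a,b[) \subseteq V$, where $]a,b[$ is a maximal open interval on which $\phi^j$ decreases, and the side $\Phi^j(a,\up) \in \cP$ lies in this set.

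For the last statement we may assume that $V \neq \T$. Let $W$ be a component and $f : W \to \mathbb R$ a lift of $\phi|_W$. An interior point of $f(W)$ is a level which $f$ crosses, so it equals $f(x)$ for a non-critical $x \in W$. Both $(x,\up)$ and $(x,\dn)$ are in $M$, and hence $(\phi(x),\dn) \in M$. Thus the interior of $f(W)$ projects into a component $\phi_*(W)$ of $V$, which has the required property.
\end{proof}

Given a self-map $h$ of a set and a finite subset $X$, call two elements of $X$ equivalent when their forward orbits meet. A class whose elements have infinite orbits is a \emph{tail}. The orbits in a tail eventually agree up to a shift of time. Hence $\bigcup_{j=0}^n h^j(X)$ has $tn + O(1)$ elements, where $t$ is the number of tails. We let $\tau$ be the number of tails of $\{\xi_c : c \in \cC\}$ under $\Phi$, and $\omega$ the number of tails of $\{W(\xi_c) : c \in \cC\}$ under $\phi_*$. Then
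\begin{equation}\label{growth}
\# \cP_n = \tau n + O(1), \qquad \# W(\cP_n) = \omega n + O(1).
\end{equation}
Note that $\tau = 0$ if and only if every critical point has finite forward orbit.

\section{Simplicity without surjectivity}

Set $J = \bigcap_n \phi^n(\T)$, so that $\phi(J) = J$. Following \cite{ST}, a point $e$ is an \emph{exceptional fixed point} when $\phi^{-1}(e) \backslash \cC = \{e\}$. Consider the following conditions.
\begin{enumerate}
\item[a)] For every non-empty open $U \subseteq \T$ there is an $n$ such that $\phi^n(U) = J$.
\item[b)] There is no exceptional fixed point.
\item[c)] For every $c \in \cC$ there is a $c' \in \cC \cap J$ such that the forward $\Phi$-orbits of $\xi_c$ and $\xi_{c'}$ meet; that is, such that $c$ and $c'$ are in the same $\G$-orbit.
\end{enumerate}
When $\phi$ is surjective, a) says that $\phi$ is exact and c) is automatic. When it is not, $\phi(\T)$ is a closed arc which we identify with a real interval. We shall use that a transitive, continuous and piecewise monotone map of a compact interval is either exact, or has an interior fixed point which divides the interval into two closed intervals that are interchanged by the map. See Chapter 2 of \cite{Ru}, in particular Proposition 2.34.

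\begin{lemma}\label{nec}
Assume that $\phi$ is not surjective and that all $\G$-orbits are dense. Then a), b) and c) hold.
\end{lemma}
\begin{proof}
Let $U$ be open and non-empty. Every point has a neighborhood $U'$ such that $\phi^i(U') \subseteq \phi^j(U)$ for some $i,j$. By compactness there are $n,k$ such that
\begin{equation}\label{cover}
\phi^n(\T) \subseteq \bigcup_{j=0}^k \phi^j(U).
\end{equation}
Suppose that $J$ is a single point $e$. Then $\bigcup_j \phi^{-j}(e)$ is dense by \eqref{cover}. But for large $n$ the set $\phi^n(\T)$ avoids the finite set $\phi^{-1}(e) \backslash \{e\}$, and then $\bigcup_j \phi^{-j}(e) = \phi^{-n}(e)$ is finite. Hence $J$ is a non-degenerate interval. By taking $U \subseteq J$ in \eqref{cover} we see that $\phi^n(\T) = J$ for some $n$, and that $\phi|_J$ is transitive.

If $\phi|_J$ is not exact there is a fixed point $e$ dividing $J$ into two interchanged intervals. This point is not critical, while $\phi^j$ has a local extremum at every interior point $y \neq e$ of $J$ with $\phi^j(y) = e$. So the $\G$-orbit of $e$ meets the interior of $J$ only in $e$, which is impossible. Hence $\phi|_J$ is exact, and a) follows because $\phi^n(U)$ contains a non-degenerate subinterval of $J$.

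Condition b) holds since the $\G$-orbit of an exceptional fixed point is a singleton. Finally, the $\G$-orbit of $c \in \cC$ contains a point $y \in J$, so that $\Phi^j(y,\up) = \Phi^i(\xi_c)$ for some $i,j$. As this is a side, $c' = \phi^l(y)$ is critical for some $l < j$. Then $c' \in J$ and $\Phi^{j-l-1}(\xi_{c'}) = \Phi^i(\xi_c)$.
\end{proof}

\begin{lemma}\label{suf}
Assume that $\phi$ is not surjective and that a) and c) hold. Then all $\G$-orbits are dense, and $\G$ is essentially free and locally contracting in the sense of \cite{An}.
\end{lemma}
\begin{proof}
By a), $J = [a,b]$ with $a < b$. Let $U$ be an open interval, and choose $n$ such that $\phi^n$ maps $\T$, as well as each of three disjoint subintervals of $U$, onto $J$. Then $\phi^n$ takes the values $a,b,a$ in this order on $U$, and hence
$$
]a,b[ \, \times \{\up,\dn\} \subseteq \Phi^n(U \times \{\up\}).
$$
If $x$ is not critical for $\phi^n$, the set on the left contains $\Phi^n(x,\up)$, so the $\G$-orbit of $x$ meets $U$. Otherwise $\Phi^i(x,\up) = \xi_c$ for some $i$ and $c$. Take $c'$ as in c) and $y \in U$ with $\phi^n(y) = c'$. Then $\Phi^{n+1}(y,\up) = \xi_{c'}$, and $y$ is in the $\G$-orbit of $x$.

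A point with non-trivial isotropy is in one of the closed sets $\{x : \phi^i(x) = \phi^j(x)\}$, $i > j$. If such a set had an interior point, a) would imply that $\phi^{i-j}$ is the identity on $J$, which in turn contradicts a). By Baire's theorem the points with trivial isotropy are dense.

Every non-degenerate closed subinterval of $J$ covers itself under some iterate and therefore contains a periodic point. So there is a periodic point $p \in \, ]a,b[$ whose orbit avoids $\cC$. Let $\psi = \phi^k$, where $k$ is twice the period. Then $\psi$ is increasing near $p$, and by a) it maps no small interval $[p,y]$ or $[y,p]$ into itself. For every sufficiently small open interval $I \ni p$ the local inverse of $\psi$ therefore maps $\overline{I}$ onto a proper subset of $I$. This local inverse is given by an open bisection of $\G$. Since the $\G$-orbit of $p$ is dense, we can conjugate it into any non-empty open set. Thus $\G$ is locally contracting.
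\end{proof}

\begin{thm}\label{simple}
$\A$ is simple if and only if a), b) and c) hold. It is then purely infinite.
\end{thm}
\begin{proof}
For surjective $\phi$ this is Theorem 5.21 and Proposition 4.5 in \cite{ST}. Assume that $\phi$ is not surjective. A non-trivial open invariant subset of $\T$ gives a non-trivial ideal, so the conditions are necessary by Lemma \ref{nec}. A second countable Hausdorff \'etale groupoid has a simple reduced $C^*$-algebra when all orbits are dense and some point has trivial isotropy, by Corollary 2.18 in \cite{Th1}. The algebra is purely infinite when the groupoid is essentially free and locally contracting, by Proposition 2.4 in \cite{An}. Hence Lemma \ref{suf} completes the proof.
\end{proof}

\section{Nuclearity, UCT and a transfer operator}

\subsection{Balanced functions}

A function $m : \T \times \cV \to \Z$ is \emph{balanced} when it vanishes on all but finitely many sides and
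\begin{equation}\label{balance}
\lim_{\delta \searrow 0} m(x \pm \delta,v) = m(x,v) + m(x^{\pm}), \qquad x \in \T, \ v \in \{\up,\dn\}.
\end{equation}
The characteristic functions $u_{\up}$ of $\T \times \{\up\}$ and $u_{\dn}$ of $\T \times \{\dn\}$ are examples. For $X \subseteq \T \times \cV$ we let $\cB(X)$ be the group of balanced functions that vanish outside $X$. Since $\Phi$ is finite-to-one we can define the \emph{transfer operator}
$$
Lm(a) = \sum_{\Phi(b) = a} m(b).
$$
Explicitly, when $v \in \{\up,\dn\}$ and $\xi, \zeta$ denote sides,
\begin{align}
Lm(y,v) &= \sum_{x \in \phi^{-1}(y) \backslash \cC} m\left(x, \val(\phi,x) \bullet v\right), \label{L1}\\
Lm(\zeta) &= \sum_{\Phi(\xi) = \zeta} m(\xi) + \sum_{c \in \cC, \ \xi_c = \zeta} \left(m(c,\up) + m(c,\dn)\right). \label{L2}
\end{align}

\begin{lemma}\label{balanced}
$L$ takes balanced functions to balanced functions. Furthermore, $\cB(M) = \bigcup_n \cB(M_n)$.
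\end{lemma}
\begin{proof}
Let $m$ be balanced and let $\zeta$ be a side of $y$. The limit of $Lm(\cdot,v)$ along $\zeta$ is the sum, over the sides $\xi$ with $\Phi(\xi) = \zeta$, of $m(\xi) + m(x, s \bullet v)$. Here $x$ is the point of which $\xi$ is a side, and $s \in \{\up,\dn\}$ is the valency of $\phi$ along $\xi$. A non-critical $x \in \phi^{-1}(y)$ has exactly one such side. A critical point $c$ has two, with opposite $s$, when $\xi_c = \zeta$, and none otherwise. By \eqref{L1} and \eqref{L2} the limit is therefore $Lm(y,v) + Lm(\zeta)$.

Let $m \in \cB(M)$ and $x \in \T$. If $m(x,\dn) \neq 0$, some $V_n$ is a neighborhood of $x$. If $m(x,\dn) = 0$, then $m(\cdot,\dn)$ equals $m(\xi)$ along each side $\xi$ of $x$, and $\xi$ lies in some $V_n$ when $m(\xi) \neq 0$ by Lemma \ref{components}. By compactness $m(\cdot,\dn)$ vanishes outside a single $V_n$, and hence $m \in \cB(M_n)$ for large $n$.
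\end{proof}

We shall need the next two lemmas also for a set which may be larger than $M$. Let $O$ be either $V$ or $\T$, and set
$$
M_O = (\T \times \{\up\}) \cup (O \times \{\dn\}) \cup \cP .
$$
Then $M_V = M$ and $L\cB(M_O) \subseteq \cB(M_O)$. Let $\cW$ be the set of components of $O$, and let now $W(\xi)$ be the component of $O$ in which $\xi \in \cP$ lies. We identify $\T$ with $]0,1]$, and when $O \neq \T$ we conjugate by a rotation to arrange that $1 \notin O$. Set $\cU = \{u_{\up},u_{\dn}\}$ when $O = \T$ and $\cU = \{u_{\up}\}$ otherwise.

The sides are written $x^+$, $0 \leq x < 1$, and $x^-$, $0 < x \leq 1$. For $y \in \, ]0,1]$ we write $x^+ < y$ when $x < y$, and $x^- < y$ when $x \leq y$. With $\Z[X]$ denoting the free abelian group on $X$, set $F = \Z[\cP \sqcup \cU]$ and define
$$
\partial : F \to \Z[\cW], \qquad \partial \xi = \epsilon(\xi) W(\xi), \quad \partial u_v = 0 .
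$$
It is surjective by Lemma \ref{components}.

\begin{lemma}\label{coord}
The map $m \mapsto \sum_{\xi \in \cP} m(\xi)\xi + \sum_{u_v \in \cU} m(1,v)u_v$ is an isomorphism from $\cB(M_O)$ onto $\ker \partial$.
\end{lemma}
\begin{proof}
For a function which vanishes on all but finitely many sides, \eqref{balance} is equivalent to
\begin{equation}\label{integrate}
m(y,v) = m(1,v) + \sum_{\xi < y} \epsilon(\xi)m(\xi), \qquad y \in \, ]0,1], \ v \in \{\up,\dn\}.
\end{equation}
The only constraint this puts on the numbers $m(\xi)$ and $m(1,v)$ is $\sum_{\xi} \epsilon(\xi)m(\xi) = 0$, coming from $y = 1$. This settles the case $O = \T$. When $O \neq \T$ we need in addition that $m(1,\dn) = 0$ and that the sum in \eqref{integrate} vanishes for all $y \notin O$. Since all elements of $\cP$ lie in $O$, the latter holds if and only if $\sum_{W(\xi) = W} \epsilon(\xi)m(\xi) = 0$ for every $W \in \cW$.
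\end{proof}

\begin{lemma}\label{finite}
The kernel and the cokernel of $1-L$ on $\cB(M_O)$ are finitely generated, and the kernel is free. The number $\rank \coker(1-L) - \rank \ker(1-L)$ is non-negative. It equals $\tau - \omega$ when $O = V$ and $\tau$ when $O = \T$.
\end{lemma}
\begin{proof}
Write $\cB = \cB(M_O) = \ker \partial$ and $\cB_n = \cB \cap \Z[\cP_n \sqcup \cU]$. These groups are free of finite rank, their union is $\cB$, and $L\cB_n \subseteq \cB_{n+1}$ by \eqref{L2}. Set $\cQ_n = \cP_n \backslash \cP_{n-1}$. Since $\cQ_{n+1} \subseteq \Phi(\cQ_n)$ the numbers $\#\cQ_n$ are non-increasing. For large $n$ they equal $\tau$, and $\Phi : \cQ_n \to \cQ_{n+1}$ is a bijection. Use these bijections to identify the groups $\Z[\cQ_n]$ with $\Z^{\tau}$. Restriction to $\cQ_n$ embeds $\cB_n/\cB_{n-1}$ in $\Z^{\tau}$, and by \eqref{L2} the map
\begin{equation}\label{graded}
L : \cB_n/\cB_{n-1} \to \cB_{n+1}/\cB_n
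\end{equation}
becomes an inclusion of subgroups. An increasing sequence of subgroups of $\Z^{\tau}$ is eventually constant, so there is a $k$ such that \eqref{graded} is bijective for all $n > k$. It follows that $1-L : \cB/\cB_k \to \cB/\cB_{k+1}$ is bijective. By the snake lemma, $1-L$ on $\cB$ has the same kernel and cokernel as $1-L : \cB_k \to \cB_{k+1}$.

The difference of the ranks is therefore $\rank \cB_{k+1}/\cB_k$, which equals $\rank \cB_{n+1}/\cB_n$ for all $n \geq k$. Its value follows from \eqref{growth}, because $\rank \cB_n = \#\cU + \#\cP_n - \#W(\cP_n)$.
\end{proof}

\subsection{The skew product and its building blocks}

Consider the product of $\G$ with the full equivalence relation $\Z \times \Z$. Its reduced $C^*$-algebra is $\A \otimes \mathbb K$. The kernel of the cocycle $((x,k,y),(i,j)) \mapsto k-i+j$ is the \'etale equivalence relation
$$
R = \left\{ ((x,i),(y,j)) : \ (x,i-j,y) \in \G \right\}
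$$
on $\T \times \Z$, and $C^*_r(R)$ is the fixed point algebra of the corresponding circle action. The bilateral shift is a unitary multiplier of $\A \otimes \mathbb K$ of degree one for this action. By Landstad's theorem, cf. Section 7.8 in \cite{Pe},
\begin{equation}\label{crossed}
\A \otimes \mathbb K \simeq C^*_r(R) \rtimes_{\sigma} \Z,
\end{equation}
where $\sigma(x,i) = (x,i-1)$. The projection $1 \otimes e_{00}$ corresponds to the characteristic function of $\T \times \{0\}$.

Set $Y_n = \T \times \{-n, \dots, n\}$ and $q_n(x,i) = \Phi^{n+i}(x,\up)$, so that $q_n(Y_n) = M_{2n}$. Then
$$
R_n = \left\{ (y,y') \in Y_n \times Y_n : \ q_n(y) = q_n(y') \right\}
$$
is an open subgroupoid of $R$ with the relative topology from $Y_n \times Y_n$. The $R_n$ increase to $R$, and hence $C^*_r(R) = \overline{\bigcup_n C^*_r(R_n)}$. For $a \in \T \times \cV$, let $\pi_a$ be the regular representation of $C^*_r(R_n)$ on the finite dimensional space $l^2(q_n^{-1}(a))$. It is zero when $a \notin M_{2n}$. The \emph{rank function} of $g \in K_0(C^*_r(R_n))$ is the function $a \mapsto (\pi_a)_*(g) \in \Z$.

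\begin{lemma}\label{blocks}
$C^*_r(R_n)$ is sub-homogeneous, and taking rank functions is an isomorphism $K_0(C^*_r(R_n)) \simeq \cB(M_{2n})$. Furthermore, $K_1(C^*_r(R_n)) \simeq \Z$. All unitaries in $C(Y_n)$ that have degree $1$ on one circle and equal $1$ on the others represent the same generator.
\end{lemma}
\begin{proof}
The description of the algebra follows Section 6.2 of \cite{ST}. Set $h(x,i) = \phi^{n+i}(x)$, and let $\cD \subseteq \T$ be a finite non-empty set containing the critical values of $h : Y_n \to \T$. Each component $K$ of $Y_n \backslash h^{-1}(\cD)$ is an arc which $q_n$ maps bijectively onto a set $I \times \{v\}$, where $I = \, ]d,d'[$ is a component of $\T \backslash \cD$ and $v \in \{\up,\dn\}$.

Fix $(I,v)$ and let $\lambda_1, \dots, \lambda_r : I \to Y_n$, $r \geq 0$, be the inverse branches of $h$ of valency $v$. The limits $\lim_{t \searrow d} \lambda_i(t)$ enumerate $q_n^{-1}(d,v) \sqcup q_n^{-1}(d^+)$ without repetition, because exactly one of the two branches at a local minimum has valency $v$. For $f \in C_c(R_n)$ the number $f(\lambda_i(t),\lambda_j(t))$ converges to the value of $f$ at the limit pair when this pair is in $R_n$, and to $0$ when it is not. Thus $\pi_{(t,v)}$ converges to $\pi_{(d,v)} \oplus \pi_{d^+}$ as $t \searrow d$, and similarly to $\pi_{(d',v)} \oplus \pi_{d'^-}$ as $t \nearrow d'$.

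Let $\mathbb A$ be the direct sum of the matrix algebras on $l^2(q_n^{-1}(a))$, $a \in \cD \times \cV$, and let $\mathbb B$ be the direct sum over $(I,v)$ of the algebras of $r \times r$ matrices. The two limits define $*$-homomorphisms $\beta_0,\beta_1 : \mathbb A \to \mathbb B$. After parametrizing each $I$ by $]0,1[$, the representations $\pi_a$ give an isometric $*$-homomorphism
$$
C^*_r(R_n) \to \left\{ (x,b) \in \mathbb A \oplus C([0,1],\mathbb B) : \ b(0) = \beta_0(x), \ b(1) = \beta_1(x) \right\}.
$$
It is onto, since its range contains $C_0(]0,1[,\mathbb B)$ and maps onto $\mathbb A$. The six-term exact sequence now identifies $K_0$ and $K_1$ with the kernel and the cokernel of $(\beta_0)_* - (\beta_1)_* : K_0(\mathbb A) \to K_0(\mathbb B)$.

The kernel consists of the functions $m : \cD \times \cV \to \Z$ which vanish outside $M_{2n}$ and satisfy
$$
m(d,v) + m(d^+) = m(d',v) + m(d'^-)
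$$
for all $(I,v)$. (Both sides vanish when $r = 0$.) The common value is the value of the rank function on $I \times \{v\}$. All sides in $M_{2n}$ are sides of points in $\cD$, so the rank functions are exactly the elements of $\cB(M_{2n})$.

For an arc $K$ as above, let $g_K \in K_1(C_0(]0,1[,\mathbb B)) \simeq K_0(\mathbb B)$ be the class of a unitary which equals $1$ outside $K$ and winds once in the positive direction over $K$. It is the standard generator $[I,v]$ when $v = \up$, and $-[I,v]$ when $v = \dn$. In the cokernel, the summand of $\mathbb A$ given by $a \in M_{2n}$ imposes one relation. It is $[I,v] = [I',v]$ when $a = (d,v)$, $v \in \{\up,\dn\}$, and $I,I'$ are the intervals adjacent to $d$. It is $[I,\up] + [I,\dn] = 0$ when $a$ is a side lying in $I$. In both cases it says that $g_K = g_{K'}$, where $K,K'$ are the arcs adjacent to any point of $q_n^{-1}(a)$. So all arcs in one circle give the same class. Every circle contains an arc on which $h$ increases, and this arc has the same image under $q_n$ as an arc in $\T \times \{-n\}$, where $h$ is the identity. The relations therefore identify all the $g_K$ and do nothing else.
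\end{proof}

\begin{cor}\label{uct}
$\A$ is nuclear and satisfies the UCT.
\end{cor}
\begin{proof}
The bootstrap class of \cite{RS} contains the separable type I algebras and is closed under inductive limits, crossed products by $\Z$ and stable isomorphism. Apply Lemma \ref{blocks} and \eqref{crossed}.
\end{proof}

For surjective maps this is Corollary 6.7 in \cite{ST}.

\begin{thm}\label{transfer}
With $L$ acting on $\cB(M)$ there are isomorphisms
$$
K_0(\A) \simeq \Z \oplus \coker(1-L), \qquad K_1(\A) \simeq \Z \oplus \ker(1-L),
$$
the first of which takes $[1]$ to $(0,[u_{\up}])$. In particular, $K_0$ is finitely generated, $K_1$ is free, $K_0/\Z[1]$ is infinite, and
$$
1 \leq \rank K_1 \leq \rank K_0 = \rank K_1 + \tau - \omega .
$$
\end{thm}
\begin{proof}
On $Y_n$ we have $q_{n+1} = \Phi \circ q_n$. The restriction to $C^*_r(R_n)$ of the representation $\pi_a$ of $C^*_r(R_{n+1})$ is therefore the direct sum of the $\pi_b$, $\Phi(b) = a$, and a zero representation. So the inclusion $C^*_r(R_n) \subseteq C^*_r(R_{n+1})$ induces $L$ on rank functions, and
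$$
K_0(C^*_r(R)) = \varinjlim \left(\cB(M_{2n}),L\right) = \varinjlim \left(\cB(M),L\right).
$$
The second equality follows from Lemma \ref{balanced}, since $L^j\cB(M_k) \subseteq \cB(M_{k+j}) \subseteq \cB(M_{2j})$ for $j \geq k$. Next, $\sigma(Y_n) \subseteq Y_{n+1}$ and $q_{n+1} \circ \sigma = q_n$. Hence $\sigma : C^*_r(R_n) \to C^*_r(R_{n+1})$ induces the inclusion $\cB(M_{2n}) \subseteq \cB(M_{2n+2})$, and $\sigma_*^{-1}$ is the automorphism of the inductive limit given by $L$. Inductive limits are exact, and $L$ acts as the identity on $\ker(1-L)$ and $\coker(1-L)$. These two groups are therefore the kernel and the cokernel of $1 - \sigma_*^{-1}$ on $K_0(C^*_r(R))$.

By Lemma \ref{blocks}, $K_1(C^*_r(R)) \simeq \Z$ and $\sigma$ acts trivially on it. The Pimsner-Voiculescu sequence, \cite{PV}, for \eqref{crossed} thus gives extensions
\begin{gather*}
0 \to \coker(1-L) \to K_0(\A) \to \Z \to 0, \\
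0 \to \Z \to K_1(\A) \to \ker(1-L) \to 0 .
\end{gather*}
Both split, since $\ker(1-L)$ is free. The class $[1]$ comes from the unit of $C^*_r(R_0) = C(\T)$, whose rank function is $u_{\up}$. The rest follows from Lemma \ref{finite}.
\end{proof}

\section{Generators and relations from the critical orbits}

When the algebra is simple it is not necessary to find the set $V$.

\begin{lemma}\label{full}
Assume that $\A$ is simple. The inclusion $\cB(M) \subseteq \cB(M_{\T})$ induces isomorphisms on the kernel and the cokernel of $1-L$.
\end{lemma}
\begin{proof}
The sets $\Omega_n = \{x : \Phi^n(x,\dn) \in M\}$, $n \geq 1$, increase and contain $\cC$. They are open because $V$ is open and every element of $\cP$ lies in $V$. Their union is $\G$-invariant because $\Phi^i(x,\up) = \Phi^j(y,\up)$ implies that $\Phi^i(x,\dn) = \Phi^j(y,\dn)$. By simplicity and compactness, $\Omega_n = \T$ for some $n$. Then $\Phi^n(M_{\T}) \subseteq M$. Hence $L$ is nilpotent and $1-L$ is bijective on $\cB(M_{\T})/\cB(M)$.
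\end{proof}

From now on $O = \T$ when $\A$ is simple, and $O = V$ when it is not. When $O = \T$ we write $w$ for the single element of $\cW$. When $O \neq \T$ the symbol $u_{\dn}$ is to be read as $0$ below, and the definition of $\kappa(u_{\dn})$ is omitted.

Set $Z = \phi^{-1}(1) \backslash \cC$, and let $n_{\up}$ and $n_{\dn}$ be the numbers of points in $Z$ of valency $\up$ and $\dn$. Then $n_{\up} - n_{\dn} = \deg \phi$. Let $E$ be the free abelian group on $\{e_c : c \in \cC\} \sqcup \cU \sqcup \cW$, and define $\kappa : F \to E$ by
\begin{align*}
\kappa(u_{\up}) &= \sum_{c \in \cC} e_c + n_{\up}u_{\up} + n_{\dn}u_{\dn}, \qquad
\kappa(u_{\dn}) = \sum_{c \in \cC} e_c + n_{\dn}u_{\up} + n_{\up}u_{\dn}, \\
\kappa(\xi) &= \epsilon(\xi) \Big( W(\xi) + 2\sum_{c \in \cC, \ \xi < c} e_c + \#\{z \in Z : \xi < z\} \, (u_{\up} + u_{\dn}) \Big).
\end{align*}
For $c \in \cC$ and $i \geq 0$ set
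$$
\theta_i(c) = e_c - \sum_{l=0}^{i-1} \kappa\left(\Phi^l(\xi_c)\right).
$$
This is an analogue of a truncated kneading increment, \cite{MT}, evaluated at $t=1$. Let $H_{\phi}$ be the quotient of $E$ by the relations
\begin{align}
u &= \kappa(u) && \text{for } u \in \cU, \label{rel1} \\
\theta_i(c) &= \theta_j(c') && \text{whenever } \Phi^i(\xi_c) = \Phi^j(\xi_{c'}). \label{rel2}
\end{align}

We single out finitely many of these. Take the critical points one at a time, and follow $\xi_c, \Phi(\xi_c), \dots$ until the first $i$ for which $\Phi^i(\xi_c)$ has been visited before, in this orbit or in an earlier one. If it was first visited as $\Phi^j(\xi_{c'})$, record the element $\theta_i(c) - \theta_j(c')$. There is no such $i$ precisely when $c$ is the first critical point belonging to a tail, so $N - \tau$ elements are recorded. Together with the elements $u - \kappa(u)$, $u \in \cU$, they are the columns of a matrix
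$$
\Theta : \Z^{\#\cU + N - \tau} \to E ,
$$
which has only finitely many non-zero rows.

\begin{thm}\label{kneading}
For every $\phi$ we have $H_{\phi} = \coker \Theta$, and
$$
K_1(\A) \simeq \Z \oplus \ker \Theta, \qquad K_0(\A) \oplus \Z[\cW] \simeq \Z \oplus H_{\phi},
$$
where $([1],0)$ corresponds to $(0,u_{\up})$. When $\A$ is simple, $\Theta$ is an $(N+3) \times (N+2-\tau)$ matrix,
$$
\left(K_0(\A),[1]\right) \simeq \left(H_{\phi},u_{\up}\right),
$$
and $K_1(\A)$ is free of rank equal to $\rank H_{\phi} - \tau$.
\end{thm}

The groups are determined also when $\cW$ is infinite: $K_0$ has the same torsion subgroup as $\coker \Theta$, and its rank is given by Theorem \ref{transfer}.

\begin{proof}
Let $E' \subseteq E$ be generated by the $e_c$ and $\cU$. Define $\iota : E' \to F$ and $S : F \to F$ by $\iota(e_c) = \xi_c$, $\iota(u) = u$, $S\xi = \Phi(\xi)$ and $Su = 0$, for $u \in \cU$. Modulo $E'$ the map $\kappa$ equals $\partial$, so $\kappa(m) \in E'$ if and only if $m \in \ker \partial = \cB(M_O)$. By inserting \eqref{integrate} into \eqref{L2}, and into \eqref{L1} with $y = 1$, we find that
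\begin{equation}\label{LS}
Lm = Sm + \iota(\kappa(m)), \qquad m \in \ker \partial .
\end{equation}
Consider the homomorphism
$$
T = (T_1,T_2) : F \oplus E' \to F \oplus E, \qquad T(m,e) = \left((1-S)m - \iota(e), \ e - \kappa(m)\right).
$$
If one component of $T$ is surjective, $T$ has the same kernel and cokernel as the restriction of the other component to the kernel of the surjective one. We use this in both ways.

First, $T_2$ is surjective because $\partial$ is, and its kernel is $\{(m,\kappa(m)) : m \in \ker \partial\}$. On this kernel $T_1$ is $1-L$ by \eqref{LS}. Since $F \simeq \ker \partial \oplus \Z[\cW]$, we get
$$
\ker T \simeq \ker(1-L), \qquad \coker T \simeq \coker(1-L) \oplus \Z[\cW],
$$
where $L$ acts on $\cB(M_O)$ and the class of $(u_{\up},0)$ corresponds to $([u_{\up}],0)$.

Second, $T_1$ is surjective because its range contains $\cU$, all $\xi_c$ and all $\xi - \Phi(\xi)$. Form the directed graph with vertex set $\cP \sqcup \{*\}$, an edge $\xi$ from $\xi$ to $\Phi(\xi)$ for each $\xi \in \cP$, and an edge $e_c$ from $*$ to $\xi_c$ for each $c \in \cC$. On the span of the edges, $-T_1$ is the boundary map with the coefficient of $*$ deleted. Hence $\ker T_1$ is the direct sum of the group of cycles and the free group on the elements $(u,u)$, $u \in \cU$. Let $\gamma_i(c)$ be the path from $*$ to $\Phi^i(\xi_c)$ consisting of $e_c$ and the next $i$ edges. Then
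$$
T_2(u,u) = u - \kappa(u), \qquad T_2(\gamma_i(c)) = \theta_i(c),
$$
and $\gamma_i(c) - \gamma_j(c')$ is a cycle whenever $\Phi^i(\xi_c) = \Phi^j(\xi_{c'})$. The procedure defining $\Theta$ traverses every edge once. Deleting the last edge of each of the $N - \tau$ walks that stop leaves a spanning tree, and the corresponding fundamental cycles are the $\gamma_i(c) - \gamma_j(c')$ for which an element was recorded. They form a basis for the cycles. Thus the restriction of $T_2$ to $\ker T_1$ is $\Theta$, and its range is the subgroup given by all the relations \eqref{rel1} and \eqref{rel2}. It follows that $\ker T \simeq \ker \Theta$ and $\coker T \simeq \coker \Theta = H_{\phi}$. Here $(u_{\up},0)$ corresponds to $u_{\up}$, because $T(0,u_{\up}) = (-u_{\up},u_{\up})$.

Now compare the two descriptions and apply Theorem \ref{transfer}. In the simple case use also Lemma \ref{full} and that $\Z[\cW] = \Z$.
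\end{proof}

\begin{cor}\label{generic}
Assume that $\A$ is simple, and set $d = \deg \phi$.
\begin{enumerate}
\item[i)] $K_0(\A)$ and $K_1(\A)$ have the same rank if and only if every critical point has finite forward orbit.
\item[ii)] If $\tau = N$, for instance if the critical points have infinite and mutually disjoint forward orbits, then
$$
K_0(\A) \simeq \Z^{N+1} \oplus \Z/(d-1)\Z, \qquad K_1(\A) \simeq \begin{cases} \Z, & d \neq 1, \\ \Z^2, & d = 1, \end{cases}
$$
and $[1]$ is a basis vector of $\Z^{N+1}$. Two such maps have isomorphic $C^*$-algebras if and only if they have the same $N$ and the same $|d-1|$.
\end{enumerate}
\end{cor}
\begin{proof}
i) holds because the ranks differ by $\tau$. In ii) only the two relations \eqref{rel1} remain. The first eliminates one of the $e_c$, and their difference is $(d-1)(u_{\up} - u_{\dn}) = 0$. This gives the K-theory. By Theorem \ref{simple} and Corollary \ref{uct} the last statement follows from the Kirchberg-Phillips theorem, \cite{Ph}, according to which $(K_0,[1],K_1)$ is a complete invariant for unital Kirchberg algebras satisfying the UCT.
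\end{proof}

\begin{example}
As a check we consider the Markov maps $\phi_{m,k}$ of Example 7.11 in \cite{ST}, whose algebras are simple. The lift vanishes at $0$ and has slope $2m$ on $[0,\frac12]$ and $-2k$ on $[\frac12,1]$. Here $\cC = \{\frac12,1\}$, $n_{\up} = m-1$ and $n_{\dn} = k-1$. The sides $\xi_{1/2} = 1^-$ and $\xi_1 = 0^+$ are both mapped to $0^+$. With $e = e_{1/2} + e_1$, the relations \eqref{rel2} become
$$
w + e = 0, \qquad w + 2e + (m+k-2)(u_{\up} + u_{\dn}) = 0 .
$$
They eliminate $w$ and $e$, and turn \eqref{rel1} into $ku_{\up} + (m-1)u_{\dn} = (m-1)u_{\up} + ku_{\dn} = 0$. Hence
$$
K_0 \simeq \Z \oplus \coker \begin{pmatrix} k & m-1 \\ m-1 & k \end{pmatrix},
$$
and $K_1$ is free of the same rank. These are the groups found in \cite{ST}.
\end{example}

\section{The range of the invariant}

It remains to show that Theorem \ref{transfer} lists all restrictions on the K-theory. We use a family of maps with a common horseshoe, in which the critical values can be placed freely.

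\subsection{A family of piecewise linear maps}

Let $N \geq 4$ be even, and set
$$
B_j = \left[\frac{j}{N}, \frac{j}{N} + \frac{1}{3N}\right], \quad 0 \leq j \leq N-1, \qquad c_j = \frac{j}{N} - \frac{1}{3N}, \quad 1 \leq j \leq N .
$$
Thus $c_j$ is the midpoint of the gap which follows $B_{j-1}$. Given $y_1, \dots, y_N \in B_1$, let $f : \mathbb R \to \mathbb R$ be the continuous function of period $1$ with the following properties. It maps $B_j$ affinely onto $[0,1]$, increasingly for even $j$ and decreasingly for odd $j$. It is affine on each half of each gap, with $f(c_j) = y_j + 1$ for odd $j$ and $f(c_j) = y_j - 1$ for even $j$. The induced circle map $\phi$ has degree $0$ and critical points $c_1, \dots, c_N$, and
$$
\xi_{c_j} = y_j^- \ \text{ for odd } j, \qquad \xi_{c_j} = y_j^+ \ \text{ for even } j .
$$

\begin{lemma}\label{family}
For all $y_1, \dots, y_N \in B_1$ the map $\phi$ is exact and $\A$ is simple.
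\end{lemma}
\begin{proof}
All slopes of $f$ are at least $3$ in absolute value. An interval containing at most one turning point is therefore stretched by a factor at least $\frac32$. So some iterated image of a given non-degenerate interval contains two turning points, and hence a translate of some $B_j$. This proves exactness. Every point has at least $N$ non-critical pre-images, so there is no exceptional fixed point, and Theorem \ref{simple} applies.
\end{proof}

The set $Z$ consists of the $2N$ endpoints of the gaps, and $n_{\up} = n_{\dn} = N$. In $E$, set
$$
a_j = e_{c_j} + u_{\up} + u_{\dn}, \qquad b_j = a_j + (-1)^j a_1, \qquad \alpha_j = w + 2\sum_{i > j} a_i .
$$
Then $b_1 = 0$, and $u_{\up}, u_{\dn}, a_1, \alpha_0, b_2, \dots, b_N$ is a basis for $E$. The relations \eqref{rel1} read
\begin{equation}\label{unit}
u_{\up} = u_{\dn} = \sum_{j=1}^N a_j = \sum_{j=1}^N b_j ,
\end{equation}
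and $\kappa(\xi) = \epsilon(\xi)\alpha_j$ when $\xi$ is a side of an interior point of $B_j$.

Every sequence $j_0j_1j_2\cdots$ in the letters $0, \dots, N-1$ is the \emph{itinerary} of a unique point $y$, in the sense that $f^n(y) \in B_{j_n}$ for all $n$. This point does not depend on $y_1, \dots, y_N$. We only use itineraries that are not eventually constant equal to $0$, and then every $f^n(y)$ is an interior point of $B_{j_n}$. Give $E \rtimes \{\pm 1\}$ the product $(e,s)(e',s') = (e + se', ss')$. The \emph{weight} and the \emph{sign} of a word $\mathbf j = j_0 \cdots j_{l-1}$ are defined by
$$
(\wt \mathbf j, \sgn \mathbf j) = \left(\alpha_{j_0},(-1)^{j_0}\right) \cdots \left(\alpha_{j_{l-1}},(-1)^{j_{l-1}}\right).
$$
When $\xi$ is a side of a point whose itinerary begins with $\mathbf j$ we have
\begin{equation}\label{weight}
\sum_{n=0}^{l-1} \kappa(\Phi^n(\xi)) = \epsilon(\xi) \wt \mathbf j, \qquad \epsilon(\Phi^l(\xi)) = \epsilon(\xi) \sgn \mathbf j .
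\end{equation}
Let $\Lambda \subseteq E$ be the subgroup generated by $\alpha_0, 2b_2, \dots, 2b_{N-1}$.

\begin{lemma}\label{words}
Every element of $\Lambda$ is the weight of a word of sign $1$ which begins with the letter $1$.
\end{lemma}
\begin{proof}
In $E \rtimes \{\pm 1\}$ an odd letter has order two, and an even letter $j$ has inverse $1j1$. The words therefore represent a subgroup, and the weights of the words of sign $1$ form a subgroup of $E$. It contains $\alpha_j$ for even $j$, and $\alpha_i - \alpha_j$ for odd $i,j$. So it contains $\alpha_0$ and
$$
\alpha_{j-1} - \alpha_{j+1} = 2(a_j + a_{j+1}) = 2(b_j + b_{j+1}), \qquad 1 \leq j \leq N-2 .
$$
Since $b_1 = 0$ it contains $\Lambda$. Placing $11$ in front of a word changes neither weight nor sign.
\end{proof}

\begin{lemma}\label{prescribe}
Choose a partition of $\{1, \dots, N\}$ into classes, elements $\lambda_1, \dots, \lambda_N \in \Lambda$, and for some of the classes $X$ an element $\mu_X \in \Lambda$. Let $G$ be the abelian group with generators $\alpha_0, b_2, \dots, b_N$ and relations
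$$
b_i + \lambda_i = b_j + \lambda_j \ \text{ for $i,j$ in the same class}, \qquad \mu_X = 0 \ \text{ when $\mu_X$ is given},
$$
where $b_1 = 0$. There are $y_1, \dots, y_N \in B_1$ such that
$$
\left(K_0(\A),[1]\right) \simeq \Big(\Z \oplus G, \ \big(0, \textstyle\sum_j b_j\big)\Big),
$$
and such that $\tau$ is the number of classes for which no $\mu_X$ is given.
\end{lemma}
\begin{proof}
We first choose a point $p_X$ for each class $X$. If $\mu_X$ is given, take a word $\mathbf j$ of sign $1$ and weight $\mu_X$, and let the itinerary of $p_X$ be the infinite repetition of the word $1^{2k}\,33\,\mathbf j\,33$, where $2k$ exceeds the length of $\mathbf j$. This word has sign $1$ and weight $\mu_X$. It is not a power of a shorter word, since it has only one run of $1$'s of length $2k$. By \eqref{weight}, $p_X^+$ is $\Phi$-periodic and the sum of $\kappa$ over its orbit is $\mu_X$. If $\mu_X$ is not given, let $p_X$ have an itinerary which is not eventually periodic. There are infinitely many choices of $k$, and uncountably many itineraries of the second kind. We can therefore arrange that the forward orbits of the $p_X$ are mutually disjoint.

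Let $j \in X$. When $j$ is even, let $\mathbf j$ be a word from Lemma \ref{words} of weight $-\lambda_j$. When $j$ is odd, let $\mathbf j$ be a word from Lemma \ref{words} of weight $\lambda_j - \alpha_0$, followed by the letter $1$. In the latter case $\mathbf j$ has sign $-1$ and weight $\lambda_j - \alpha_0 + \alpha_1 = \lambda_j - 2a_1$. Let $l_j$ be the length of $\mathbf j$, and let the itinerary of $y_j \in B_1$ be $\mathbf j$ followed by the itinerary of $p_X$. In both cases \eqref{weight} gives
$$
\Phi^{l_j}(\xi_{c_j}) = p_X^+, \qquad \theta_{l_j}(c_j) = b_j + \lambda_j - a_1 - u_{\up} - u_{\dn} .
$$
The statement about $\tau$ follows.

A relation \eqref{rel2} is unchanged when both indices are increased by the same amount. We may therefore assume that both orbits have reached their $p_X^+$, which forces the two critical points to belong to the same class. It follows that the relations \eqref{rel2} are generated by $\theta_{l_i}(c_i) = \theta_{l_j}(c_j)$, for $i,j$ in the same class, and by the vanishing of the sums of $\kappa$ over the periodic orbits of the $p_X^+$. These are the relations of $G$. Finally, \eqref{unit} eliminates $u_{\up}$ and $u_{\dn}$, so that $H_{\phi} = \Z a_1 \oplus G$ and $u_{\up} = \sum_j b_j$. Apply Lemma \ref{family} and Theorem \ref{kneading}.
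\end{proof}

\subsection{The algebras that occur}

\begin{thm}\label{range}
Let $A$ be a simple $C^*$-algebra. The following conditions are equivalent.
\begin{enumerate}
\item[i)] $A \simeq \A$ for a continuous piecewise monotone map $\phi : \T \to \T$ which is not locally injective.
\item[ii)] $A \simeq \A$ for an exact, continuous and piecewise linear map $\phi$ of degree $0$.
\item[iii)] $A$ is a unital Kirchberg algebra satisfying the UCT, $K_0(A)$ is finitely generated, $K_1(A)$ is free, $1 \leq \rank K_1(A) \leq \rank K_0(A)$, and $K_0(A)/\Z[1]$ is infinite.
\end{enumerate}
\end{thm}
\begin{proof}
ii) $\Rightarrow$ i) is clear, and i) $\Rightarrow$ iii) follows from Theorem \ref{simple}, Corollary \ref{uct} and Theorem \ref{transfer}.

Assume iii). Since $K_0(A)/\Z[1]$ is finitely generated and infinite it maps onto $\Z$. Hence $(K_0(A),[1]) \simeq (\Z \oplus G', (0,g))$ for a finitely generated group $G'$ and an element $g \in G'$. Set $t = \rank K_0(A) - \rank K_1(A)$, so that $0 \leq t \leq \rank G'$. Write $G'$ as a direct sum of cyclic groups $\Z/n_k\Z$, $n_k \geq 0$, with generators $g_k$, $2 \leq k \leq r$, and mark $t$ of the indices $k$ for which $n_k = 0$. Write also
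$$
g = \sum_{k=2}^r g_k + \sum_{j=r+1}^s \delta_j g_{k(j)},
$$
where $s \geq r$, $\delta_j = \pm 1$ and $2 \leq k(j) \leq r$. Choose an even $N \geq 4$ with $N > s$. We apply Lemma \ref{prescribe} to the following data.
\begin{enumerate}
\item[1)] The index $1$ and all indices $j > s$ are put in a class $X_1$, with $\lambda_j = 0$ and $\mu_{X_1} = \alpha_0$. This gives the relations $\alpha_0 = 0$ and $b_j = 0$ for $j > s$.
\item[2)] If $2 \leq k \leq r$ and $n_k$ is odd, $k$ is put in $X_1$ with $\lambda_k = (n_k - 1)b_k$. This gives $n_kb_k = 0$.
\item[3)] If $2 \leq k \leq r$ and $n_k$ is even, possibly $0$, then $k$ starts a new class $X_k$, with $\lambda_k = 0$. Unless $k$ is marked we set $\mu_{X_k} = n_kb_k$. This gives $n_kb_k = 0$, which is no condition when $n_k = 0$.
\item[4)] If $r < j \leq s$, then $j$ is put in the class of $k(j)$, with $\lambda_j = \lambda_{k(j)} + (1 - \delta_j)b_{k(j)}$. This gives $b_j = \delta_j b_{k(j)}$.
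\end{enumerate}
All the chosen elements are in $\Lambda$ since $r \leq N-1$. The assignment $b_k \mapsto g_k$, $2 \leq k \leq r$, defines an isomorphism $G \simeq G'$ which takes $\sum_j b_j$ to $g$, and exactly $t$ classes have no $\mu_X$. We obtain a map $\phi$ as in ii) such that $\A$ is simple, $(K_0(\A),[1]) \simeq (K_0(A),[1])$ and $\tau = t$. By Theorem \ref{kneading}, $K_1(\A)$ is free and has the same rank as $K_1(A)$. Hence $A \simeq \A$ by the Kirchberg-Phillips theorem.
\end{proof}

For instance, no Cuntz algebra is of the form $\A$, and among the unital Kirchberg algebras satisfying the UCT with $K_0 \simeq K_1 \simeq \Z$, only the one with $[1] = 0$ occurs. By Theorem \ref{transfer} the algebras $\A$ that are not simple contribute no further values of the invariant $(K_0,[1],K_1)$.

\end{document}
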